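\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\LK}{\mathcal{LK}}
\newcommand{\sR}{\mathsf R}
\newcommand{\sH}{\mathsf H}
\DeclareMathOperator{\glob}{glob}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nor}{Nor}
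\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Double forms and angular valuations on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu and Wannerer computed the action of the Lipschitz-Killing algebra of a Riemannian manifold $M^n$ on a canonical finite-dimensional space of curvature measures. We give a formula for this action on a dense subspace of the space of all smooth curvature measures, with constants independent of $M$ and $n$. We also give a product formula for the valuations and curvature measures attached to arbitrary fields of curvature-type double forms. From it we determine, on every Riemannian manifold, all valuations that stabilize the space of angular curvature measures. This settles a conjecture of Bernig, Fu and Solanes, according to which only the Lipschitz-Killing valuations do so. The conjecture is correct in degrees below $n/2$. In each degree from $n/2$ to $n$ there is an infinite-dimensional family of exceptions, which we describe completely.
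\end{abstract}

\maketitle

\section{Introduction}

Weyl \cite{weyl} showed that the volume of a thin tube about a submanifold of euclidean space is governed by the induced metric alone. In Alesker's theory \cite{survey} the tube coefficients of a Riemannian manifold $M$ become, up to scale, the powers of one element $t$ of the algebra $\cV(M)$ of smooth valuations. They span the \emph{Lipschitz-Killing algebra} $\LK(M)$. Valuations act in turn on the space $\cC(M)$ of smooth curvature measures, and on isotropic spaces this action is equivalent to the semi-local kinematic formulas \cite{bfs}. One would therefore like to know it in closed form.

Fu and Wannerer \cite{fw} achieved this for the finite-dimensional space $\cR(M)\subset\cC(M)$ of \emph{Riemannian curvature measures}, which are built from the metric and the curvature tensor. They found universal formulas for the action of $t$ on $\cR(M)$ and for pullback under isometric immersions. They also showed that no further valuation built in this way acts universally. Their characterization of the Lipschitz-Killing curvature measures was strengthened in \cite{unique}, and a K\"ahler analogue of their module was constructed in \cite{bfsw}.

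The space $\cR(M)$ lies in the infinite-dimensional space $\cA(M)$ of \emph{angular} curvature measures. Call a valuation $\mu$ \emph{angular} if $\mu\cdot\cA(M)\subset\cA(M)$. Bernig, Fu and Solanes conjectured that the angular valuations are exactly the elements of $\LK(M)$ (\cite{bfs}, Conjecture 3; see also \cite{wannerer}). Wannerer \cite{wannerer} proved that $t$ is angular. The converse cannot be literally true, since every smooth measure is an angular valuation for reasons of degree. More significantly, \cite{dual} exhibits invariant valuations on complex space forms that lie outside $\LK$ and yet stabilize the \emph{invariant} angular curvature measures. To our knowledge the algebra of angular valuations has remained undetermined, even for $M=\RR^n$.

We extend the formulas of \cite{fw} from $\cR(M)$ to a dense subspace of $\cC(M)$, and we determine this algebra. The main results are in Section \ref{sect:main}. A \emph{symbol} is a fiberwise polynomial map $A$ from $TM$ to the algebra $\cK=\bigoplus\cK_k$ of double forms generated by the symmetric bilinear forms. We attach to it a curvature measure $\Lambda(A)$. These curvature measures are dense in $\cC(M)$, and the polynomials in the metric $g$ and the curvature tensor give $\cR(M)$. Pullback under an isometric immersion acts on symbols by substitution (Theorem \ref{thm:pullback}). If $A$ has weight $w$ and fiberwise Hessian $\sH A$, then
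\[
t\cdot\Lambda(A)=\Lambda(gA)+\frac{4}{w(w+1)}\,\Lambda(\sH A)
\]
(Theorem \ref{thm:t}). Next, let $A,B$ be arbitrary sections of $\cK_k,\cK_l$, and let $\mu_B$ be the globalization of $\Lambda(B)$. Then
\[
\mu_B\cdot\Lambda(A)=\frac{(k+2)(l+1)}{k+l+2}\,\Lambda(AB)+\frac14\,\Lambda(gA\,\Box B),
\]
where $\Box$ is an explicit second order differential operator (Theorem \ref{thm:product}).

Only the last term can fail to be angular, and it vanishes when $gA=0$. This leads to the classification (Theorem \ref{thm:main}). Let $n=\dim M$. Modulo the angular valuations of degree at least $n-1$, which are easily described, an angular valuation is the sum of an element of $\LK(M)$ and of valuations $\mu_W$ with $gW=0$, and every such sum is angular. Nonzero $W$ of this kind exist exactly in the degrees $k\ge n/2$, and they are subject to no differential equation. Moreover, angularity may be tested on a single curvature measure, the Gauss-Bonnet measure $\Lambda(1)$. We deduce a correct and sharp form of the conjecture: $\LK(M)$ consists of the restrictions to $M$ of the angular valuations on manifolds of dimension greater than $2n$ (Corollary \ref{cor:conj}).

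The formulas are intrinsic, but in contrast to \cite{fw} our proofs use local isometric embeddings. The reduction to the Crofton formula in this way follows \cite{survey,wannerer}. We choose the embedding so that $B$ becomes the restriction of a constant double form, an idea related to the embedding theorem for valuations of Faifman and Hofst\"atter \cite{fh}. What remains are Lemmas \ref{lem:flat t} and \ref{lem:flat product}, concerning polytopes, which are proved in Section \ref{sect:lemmas}. The first of them is related to the tensorial Crofton formulas of Hug and Weis \cite{hw}. Double forms were used to describe curvature measures in \cite{bfsw}, and our Gaussian weights are modeled on \cite{mq,at}. Section \ref{sect:app} applies the classification to Einstein manifolds and to complex space forms, where it explains the examples of \cite{dual}.

\section{Preliminaries}

\subsection{Curvature measures and valuations}
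Throughout, $M$ is a connected Riemannian manifold of dimension $n$. Our constructions are local, so we may take $M$ to be oriented. A \emph{polyhedron} is a compact submanifold with corners, and a \emph{polytope} is a simple convex polytope. A pair $(\psi,\phi)\in\Omega^{n-1}(SM)\oplus\Omega^n(M)$ defines the curvature measure
\[
[\psi,\phi](P,U)=\int_{\nc(P)|_U}\psi+\int_{P\cap U}\phi ,
\]
where $\nc(P)$ is the normal cycle of the polyhedron $P$. The globalization of $\Psi\in\cC(M)$ is the valuation $\glob\Psi(P)=\Psi(P,P)$. Smooth valuations and curvature measures on a euclidean space are determined by their values on polytopes.

The Levi-Civita connection splits $T(SM)$ into horizontal and vertical parts. Thereby $\Psi$ determines a translation-invariant curvature measure $\Psi_x$ on each $T_xM$, and $\cC(M)$ is identified with the space of smooth families $(\Psi_x)$; see \cite[\S2.2.2]{bfs}. Thus $\cC(M)$ is graded by the horizontal degree of the forms. We write $\cC_{\ge k}(M)$ for the sum of the components of degree at least $k$. Its elements vanish on polyhedra of dimension less than $k$.

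On a polytope $P\subset T_xM$, a component of degree $k<n$ has the form
\begin{equation}\label{eq:density}
\Psi_x(P,\cdot)=\sum_{\dim F=k}\Big(\int_{\Nor(P,F)\cap S^{n-1}}\beta(u,F)\,du\Big)\,\cH^k|_F .
\end{equation}
Here $F$ denotes both a face and the parallel linear subspace, and $\Nor(P,F)\subset F^\perp$ is the normal cone. We call $\beta$ the \emph{density} of $\Psi$. It is defined for unit vectors $u\perp F$ and it determines the component. Since it arises by evaluating $\psi$ on $F\oplus(F^\perp\cap u^\perp)$, it is for each $u$ a quadratic form in the Pl\"ucker coordinates of $F$.

We use the following known facts.

\begin{theorem}\label{thm:known}\
\begin{enumerate}
\item $\cV(M)$ is a commutative algebra with unit $\chi$. It acts on $\cC(M)$, the action being characterized by $\glob(f\,(\mu\cdot\Psi))=\mu\cdot\glob(f\Psi)$ for $f\in C^\infty(M)$. The action is local, continuous, $C^\infty(M)$-linear in $\Psi$, and commutes with pullback under immersions.
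\item Let $m$ be a smooth, compactly supported signed measure on the space of flats of a given dimension in $\RR^n$, or on the space of closed half-spaces. Then $\mu(P)=\int\chi(P\cap X)\,dm(X)$ is a smooth valuation, and $(\mu\cdot\Psi)(P,U)=\int\Psi(P\cap X,U)\,dm(X)$.
\item $\glob(\cC_{\ge k}(M))\cdot\cC_{\ge l}(M)\subset\cC_{\ge k+l}(M)$.
\item The Euler-Verdier involution $\sigma[\psi,\phi]=(-1)^n[\mathsf a^*\psi,\phi]$, where $\mathsf a$ is the antipodal map, satisfies $\sigma(\glob\Phi\cdot\Psi)=\glob(\sigma\Phi)\cdot\sigma\Psi$.
\end{enumerate}
\end{theorem}

For (1) see \cite[\S2.2]{bfs} and \cite[Theorem 2.1]{fw}. Item (2) is \cite[Theorem 2.1(2)]{fw}, applied to the rotations of a great subsphere or a hemisphere and transported to $\RR^n$ by central projection. By locality it extends to all smooth measures on flats. Item (3) is read off from the Alesker-Bernig formula (\cite{ab}; \cite[Theorem 4.1]{fw}): the Rumin differential does not lower the horizontal degree, and the other operations in that formula add horizontal degrees. Item (4) follows from (1) and the fact that $\sigma$ induces an automorphism of $\cV(M)$ \cite{ale4}. In degree $k<n$, $\sigma$ replaces the density by $(-1)^k\beta(-u,F)$, and in degree $n$ it is multiplication by $(-1)^n$.

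\subsubsection{Angular curvature measures}
A curvature measure is \emph{angular} if all its densities $\beta(u,F)$ are independent of $u\in F^\perp$. By \eqref{eq:density} this is the definition of \cite{bfs,wannerer}. In degree $n$ there is no condition, and in degree $n-1$ the condition is that $\beta$ be even in $u$. We put
\[
\cB(M):=\cA(M)\cap\cC_{\ge n-1}(M).
\]

\begin{theorem}[Wannerer \cite{wannerer}]\label{thm:wannerer}
For $k\le n-2$, the density of a translation-invariant angular curvature measure of degree $k$ on $\RR^n$ is the restriction to the Grassmannian of a quadratic form on $\bigwedge^k\RR^n$.
\end{theorem}

\subsection{Double forms}
Let $V=V^*$ be a euclidean space with orthonormal basis $\theta_1,\dots,\theta_n$. Double forms are the elements of $\bigwedge V\otimes\bigwedge V$, multiplied by $(\alpha\otimes\alpha')(\eta\otimes\eta')=\alpha\wedge\eta\otimes\alpha'\wedge\eta'$. For $\zeta\in V$ put $\hat\zeta:=\zeta\otimes\zeta$. The $\hat\zeta$ generate a commutative graded algebra $\cK(V)=\bigoplus_k\cK_k(V)$. The space $\cK_1$ consists of the symmetric bilinear forms, among them $g=\sum\hat\theta_a$. The space $\cK_k$ is spanned by the $\eta\otimes\eta$ with $\eta$ a decomposable $k$-vector.

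If $F$ is a $k$-plane with unit Pl\"ucker vector $\eta$, we put $A(F):=\langle A,\eta\otimes\eta\rangle$. Only the component of $A$ in $\cK_k$ contributes. Let $\iota_y,\iota'_y$ denote contraction with $y$ in the two factors. For $B\in\cK_l$ we write
\[
B_y:=\iota_y\iota_y'B=\sum_{a,b}y_ay_bB_{ab},\qquad B_{ab}=B_{ba}\in\cK_{l-1},\qquad \tr B:=\sum_aB_{aa}.
\]
Finally, put $\cW_k:=\{W\in\cK_k: gW=0\}$. The next lemma is standard (cf.\ \cite{kulkarni}).

\begin{lemma}\label{lem:double}\
\begin{enumerate}
\item The map $A\mapsto(F\mapsto A(F))$ identifies $\cK_k$ with the space of restrictions to the Grassmannian of quadratic forms on $\bigwedge^kV$.
\item Let $A\in\cK_k$ and $\dim F=k+l$. Suppose the projections of $\zeta_1,\dots,\zeta_l$ to $F$ span a parallelepiped of volume $J>0$. Then $(\hat\zeta_1\cdots\hat\zeta_lA)(F)=J^2A(F\cap\zeta_1^\perp\cap\dots\cap\zeta_l^\perp)$. In particular, for $l=1$ and an orthonormal basis $v_i$ of $F$, we have $(gA)(F)=\sum_iA(F\cap v_i^\perp)$.
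\item If $B\in\cK_l$, then $2\sum_{a,b}(\theta_a\otimes\theta_b)B_{ab}=l(l+1)B$.
\item For $2k\le n$, multiplication by $g^{n-2k}$ is an isomorphism $\cK_k\to\cK_{n-k}$. For $2k<n$ we have $\cW_k=0$. For $n\le 2k\le 2n$ we have $\cW_k=g^{2k-n}(\cK_{n-k}\cap\ker\tr)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The values of a quadratic form on decomposable vectors determine, and are determined by, its orthogonal projection to $\cK_k$. This is (1). Item (2) is seen in an adapted basis of $F$. For (3) it suffices to take $B=\hat\theta_1\cdots\hat\theta_l$. Then $\sum(\theta_a\otimes\theta_b)\iota_{\theta_a}\iota'_{\theta_b}B=l^2B$ and $\sum(\theta_b\otimes\theta_a)\iota_{\theta_a}\iota'_{\theta_b}B=lB$.

On $\cK_k$ we have $\tr(gA)-g\tr A=(n-2k)A$, so $g$ and $\tr$ generate an action of $\mathfrak{sl}_2$. This gives (4), a nonzero element of $\cW_k$ being
\begin{equation}\label{eq:W}
\prod_{i=1}^{n-k}(\hat\theta_i-\hat\theta_{n-k+i})\prod_{j>2(n-k)}\hat\theta_j .\qedhere
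\end{equation}
\end{proof}

We write $\cK_k(M),\cW_k(M)$ for the spaces of smooth sections of the corresponding bundles over $M$. The curvature tensor $\sR\in\cK_2(M)$ is normalized so that $\sR=\lambda g^2$ in constant curvature $\lambda$. For a vector $\xi$ normal to a submanifold, let $h_\xi(X,Y):=-\langle\xi,\nabla_XY\rangle$ be the second fundamental form. If $e:M\to N$ is an isometric immersion with orthonormal normal frame $\nu_\alpha$, and $h_\alpha:=h_{\nu_\alpha}$, then the Gauss equation reads
\begin{equation}\label{eq:gauss}
\sR^M=e^*\sR^N+\sum_\alpha h_\alpha^2 .
\end{equation}

\subsection{Gaussian integrals}
Put $\gamma(\xi):=\exp(-\pi|\xi|^2)$, and let $\omega_w$ be the volume of the unit ball of $\RR^w$. The constants
\[
\kappa_w:=\frac{\omega_w}{\pi^w}=\frac{\pi^{-w/2}}{\Gamma(\frac w2+1)}\qquad\text{satisfy}\qquad \kappa_{w+2}=\frac{2\kappa_w}{\pi(w+2)},\quad\kappa_{-1}=\kappa_0=1 .
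\]
We always abbreviate $q:=1+\rho^2$. For $a,b>-2$, Euler's beta integral gives
\begin{equation}\label{eq:I}
I(a,b):=\int_0^\infty\rho^{a+1}q^{-\frac{a+b}2-2}\,d\rho=\frac{\kappa_{a+b}}{(a+b+2)\kappa_a\kappa_b}.
\end{equation}
In particular $I(a-2,b+2)=\frac{b+2}{a}I(a,b)$ for $a>0$.

Let $\zeta$ be a random vector in $V$ with density $\gamma$, so that $\EE\hat\zeta=g/2\pi$. Put $\gamma_q(\xi):=q^{-n/2}\gamma(\xi/\sqrt q)$. Completing the square, we find for any polynomial $p$
\begin{equation}\label{eq:square}
\EE\big[p(\zeta)\gamma(\xi-\rho\zeta)\big]=\gamma_q(\xi)\,\EE\,p\Big(\frac{\rho\xi}{q}+\frac{\zeta}{\sqrt q}\Big).
\end{equation}
If $C$ is a convex cone of codimension $m$, the substitution $\xi\mapsto\sqrt q\,\xi$ then yields
\begin{equation}\label{eq:cone}
\int_C\EE\big[p(\zeta)\gamma(\xi-\rho\zeta)\big]\,d\xi=q^{-m/2}\int_C\EE\,p\Big(\frac{\rho\xi+\zeta}{\sqrt q}\Big)\gamma(\xi)\,d\xi .
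\end{equation}

\section{Curvature measures with polynomial symbols}\label{sect:main}

\subsection{Definition and first properties}
A \emph{symbol} on $M$ is a smooth family of polynomial maps $A_x:T_xM\to\cK(T_xM)$ of bounded degree. We denote the variable by $y$. The symbols form an algebra $\cS(M)$, in which $\cK(M)$ is the subalgebra of symbols independent of $y$. If $A$ is homogeneous of degree $j$ in $y$ and has values in $\cK_k$, its \emph{weight} is $w=j+k$. We put
\[
\check A(\xi):=A(-\partial_\xi)\gamma(\xi),\qquad \sH A:=\sum_{a,b}(\theta_a\otimes\theta_b)\frac{\partial^2A}{\partial y_a\partial y_b}.
\]
For example, the symbol $y\mapsto B_y$ has transform $(4\pi^2B_\xi-2\pi\tr B)\gamma(\xi)$.

\begin{definition}
For a polyhedron $P$, let $P^{(i)}$ be the union of its open $i$-dimensional faces, and let $h_\xi$ be their second fundamental form. For $A\in\cS(M)$ put
\begin{equation}\label{eq:def}
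\langle A\rangle(P,U):=\sum_{i=0}^n\int_{P^{(i)}\cap U}\int_{\Nor(P,x)}\big(\check A(\xi)\exp h_\xi\big)(T_xP^{(i)})\,d\xi\,d\cH^i(x).
\end{equation}
For $i=n$ the inner integral means evaluation at $\xi=0$. If $A$ has weight $w$, we put
\[
\Lambda(A):=\kappa_w\big\langle A\exp(\sR/4\pi)\big\rangle,
\]
and we extend $\Lambda$ linearly. For $B\in\cK(M)$ we put $\mu_B:=\glob\Lambda(B)$.
\end{definition}

\begin{proposition}\label{prop:basic}\
\begin{enumerate}
\item $\langle A\rangle$ is a smooth curvature measure, depending $C^\infty(M)$-linearly on $A$. Its component of degree $k$ comes from the $\cK_k$-component of $A$. For $k<n$ its density is
\[
\beta(u,F)=\int_0^\infty\check A(ru)(F)\,r^{n-k-1}\,dr.
\]
\item $\Lambda(\cS(M))$ is dense in $\cC(M)$.
\item $\Lambda$ maps $\cK(M)$ injectively into $\cA(M)$, and $\cA(M)=\bigoplus_{k\le n-2}\Lambda(\cK_k(M))\oplus\cB(M)$. The globalization map is injective on $\cA(M)$.
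\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take a local positive orthonormal coframe $\theta_a$. On $TM$, let $D\xi_a$ be the components of the covariant differential of the tautological section $\xi$. Define an $n$-form $\Omega$ on $TM$ by requiring $\Omega\otimes\theta_1\wedge\dots\wedge\theta_n$ to be the component of bidegree $(n,n)$ of the double form
\[
\check A(\xi)\exp\Big(\sum_aD\xi_a\otimes\theta_a\Big).
\]
Restrict to the normal bundle of $P^{(i)}$ and use an adapted frame. For $a>i$ the $1$-form $\theta_a$ vanishes and $D\xi_a\equiv d\xi_a$ modulo the $\theta_b$. For $a\le i$ we have $D\xi_a=\sum_b(h_\xi)_{ab}\theta_b$. Hence $\Omega$ restricts to the integrand of \eqref{eq:def}. So $\langle A\rangle=[\psi,\phi]$, where $\psi$ is the integral of $\Omega$ along rays and $\phi$ is its restriction to the zero section. The connection enters $\Omega$ only through the splitting of $T(TM)$. Therefore $\langle A\rangle_x$ is given by \eqref{eq:def} on the euclidean space $T_xM$ with the symbol $A_x$. On polytopes $h_\xi=0$, and the formula for $\beta$ follows.

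(2) By Lemma \ref{lem:double}(1), the densities of any curvature measure have the form $p(u)(F)$ for a smooth map $p:SM\to\cK(TM)$. The curvature measure depends continuously on $p$, and $p$ may be approximated by fiberwise polynomials. The map $A\mapsto\check A/\gamma$ is a bijection of polynomials. So by (1) every polynomial $p$ arises from some $\langle A\rangle$, and the components of degree $n$ arise from $\cK_n(M)$. Since $\exp(\sR/4\pi)$ is invertible, $\Lambda$ and $\langle\cdot\rangle$ have the same image.

(3) For $A\in\cK_k(M)$ with $k<n$, the density of $\langle A\rangle$ is a positive constant times $A(F)$. Moreover $\Lambda(A)-\kappa_k\langle A\rangle$ is angular and of higher degree. The first assertion now follows from Theorem \ref{thm:wannerer} and Lemma \ref{lem:double}(1). Suppose the lowest nonzero component of $\Psi\in\cA(M)$ has degree $k$. On a $k$-dimensional polyhedron $X$, the value of $\glob\Psi$ is a positive multiple of the integral of the density at the planes $T_xX$. This is nonzero for suitable small $X$.
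\end{proof}

The form $\Omega$ for $A=g^{k-2p}\sR^p$ gives, up to scale, the form that defines the curvature measure $C_{kp}$ of \cite{fw}. Comparing the normalizations on spheres and euclidean spaces, we get $C_{kp}=\kappa_k\langle g^{k-2p}\sR^p\rangle$. The recursion for $\kappa_w$ then gives
\begin{equation}\label{eq:dictionary}
\Lambda(g^{k-2p}\sR^p)=\sum_{j\ge0}\binom{\frac k2+j}{j}4^{-j}C_{k+2j,p+j}.
\end{equation}
Thus these elements span $\cR(M)$, and $\Lambda(g^k)$ is the Lipschitz-Killing curvature measure $\bar\Lambda_k$ of \cite{fw}. In particular $\mu_1=\chi$ and $\mu_g=t$.

\subsection{Isometric immersions}
Let $e:M\to N$ be an isometric immersion and $A\in\cS(N)$. At a point of $M$, write $A$ as a polynomial in the tangential coordinates of $y$ and the normal coordinates $y_\alpha$. Restrict its coefficients to $TM$ and replace each $y_\alpha$ by $h_\alpha\in\cK_1$. This defines an algebra homomorphism $e^\sharp:\cS(N)\to\cS(M)$. It preserves weights, and on $\cK(N)$ it is the ordinary pullback.

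\begin{theorem}\label{thm:pullback}
For every $A\in\cS(N)$ we have $e^*\Lambda(A)=\Lambda(e^\sharp A)$.
\end{theorem}

\begin{proof}
We may assume that $e$ is an embedding. For $P\subset M$, the normal cone in $N$ is the orthogonal sum of the normal cone in $M$ and $T_xM^\perp$. At $\xi+\sum z_\alpha\nu_\alpha$ the second fundamental form of a face is $h_\xi+\sum z_\alpha h_\alpha$. We carry out the integration over $z$ in \eqref{eq:def} first. Integration by parts replaces $-\partial/\partial z_\alpha$ by $h_\alpha$, and by \eqref{eq:gauss}
\[
\int\gamma(z)\exp\Big(\sum z_\alpha h_\alpha\Big)dz=\exp\Big(\sum\frac{h_\alpha^2}{4\pi}\Big)=\exp\frac{\sR^M-e^*\sR^N}{4\pi}.
\]
Hence $e^*\langle A\exp(\sR^N/4\pi)\rangle=\langle e^\sharp A\,\exp(\sR^M/4\pi)\rangle$.
\end{proof}

For polynomials in $g$ and $\sR^N$ this is equivalent to \cite[Theorem 3.7]{fw}.

\subsection{The action of the Lipschitz-Killing algebra}

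\begin{theorem}\label{thm:t}
If $A\in\cS(M)$ has weight $w$, then
\begin{equation}\label{eq:t}
t\cdot\Lambda(A)=\Lambda(gA)+\frac4{w(w+1)}\Lambda(\sH A),
\end{equation}
where the last term is omitted if $w=0$. In particular, $t^i\cdot\Lambda(A)=\Lambda(g^iA)$ for $A\in\cK(M)$.
\end{theorem}

By Proposition \ref{prop:basic}(2) and continuity, this determines the action of $\LK(M)$ on all of $\cC(M)$. By \eqref{eq:dictionary}, the case $A=g^{k-2p}\sR^p$ is \cite[Theorem 3.13]{fw}. The flat case is proved in Section \ref{sect:proof t}.

\begin{lemma}\label{lem:flat t}
Formula \eqref{eq:t} holds on open subsets of euclidean space.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:t}]
The statement is local, so we may assume there is an isometric embedding $e$ of $M$ in a euclidean space \cite{nash}. Pull back $A$ to a symbol $\tilde A$ on a tubular neighborhood by the nearest point projection. Along $M$ the symbol $\tilde A$ does not involve the $y_\alpha$. Hence $e^\sharp\tilde A=A$ and $e^\sharp\sH\tilde A=\sH A$. Now apply $e^*$ to the formula for $\tilde A$ and use Theorem \ref{thm:pullback}.
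\end{proof}

\subsection{The product formula}
On a vector space, let $d$ and $d'$ be the exterior derivatives of double forms in the two factors:
\[
d=\sum_a(dx_a\otimes1)\,\partial_a,\qquad d'=\sum_a(1\otimes dx_a)\,\partial_a .
\]
Given $B\in\cK_l(M)$ and $y\in T_xM$, express $B$ in normal coordinates centered at $x$ and regard $y$ as a constant vector field. We define $\Box B$ at $(x,y)$ as the value at the origin of
\begin{equation}\label{eq:box}
\Box B:=B_y+(\partial_y-d\iota_y-d'\iota_y')B-dd'B .
\end{equation}
The proof below shows that $\Box B$ is a symbol of weight $l+1$. For a function $f$ we have $\Box f=df(y)-\nabla^2f$.

\begin{theorem}\label{thm:product}
For all $A\in\cK_k(M)$ and $B\in\cK_l(M)$,
\begin{equation}\label{eq:product}
\mu_B\cdot\Lambda(A)=\frac{(k+2)(l+1)}{k+l+2}\,\Lambda(AB)+\frac14\,\Lambda(gA\,\Box B).
\end{equation}
\end{theorem}

We reduce this to the following special case, proved in Section \ref{sect:proof product}.

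\begin{lemma}\label{lem:flat product}
Formula \eqref{eq:product} holds on open subsets of euclidean space if $l\ge1$ and $B$ is constant, and also if $l=0$ and $B$ is a linear function.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Both sides are local and linear in $B$. Suppose $l\geq1$. With $\odot$ the symmetric product, we have
\[
f\,d\phi\otimes d\phi=d(f\phi)\odot d\phi-\tfrac12\,df\odot d(\phi^2).
\]
By polarization, $B$ is therefore locally a linear combination, with \emph{constant} coefficients, of double forms $\eta\otimes\eta$ with $\eta=d\phi_1\wedge\dots\wedge d\phi_l$. So we may assume $B=\eta\otimes\eta$.

After shrinking $M$ and scaling the $\phi_i$, the form $g-\sum d\phi_i\otimes d\phi_i$ is a metric. Embed it isometrically in a euclidean space and append the $\phi_i$ as further coordinates. This gives an isometric embedding $e$ of $(M,g)$ such that $\phi_i=\ell_i\circ e$ with $\ell_i$ linear. Thus $B=e^*\tilde B$ with $\tilde B=\hat\ell_1\cdots\hat\ell_l$ constant. If $l=0$, the same construction gives $B=e^*\tilde B$ with $\tilde B$ linear. Extend $A$ to a neighborhood of $e(M)$. By Lemma \ref{lem:flat product} and Theorem \ref{thm:pullback}, it remains only to show that $e^\sharp\Box\tilde B=\Box B$.

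For a linear function $\ell$ and $\phi=\ell\circ e$, we have $\nabla^2\phi=-\sum\ell(\nu_\alpha)h_\alpha$. Hence $e^\sharp$ maps the symbol $\ell(y)$ to $\partial_y\phi-\nabla^2\phi$. This settles the case $l=0$. For $l\ge1$ put $H_i:=\nabla^2\phi_i$ and $\eta_i:=(-1)^{i-1}\bigwedge_{j\neq i}d\phi_j$. Since $\Box\tilde B=\tilde B_y$,
\begin{equation}\label{eq:sharp}
e^\sharp\Box\tilde B=\sum_{i,j}(\partial_y\phi_i-H_i)(\partial_y\phi_j-H_j)\,(\eta_i\otimes\eta_j).
\end{equation}
In normal coordinates we have $d\eta=0$, $\iota_y\eta=\sum_i(\partial_y\phi_i)\eta_i$ and $\partial_a\eta=\sum_id(\partial_a\phi_i)\wedge\eta_i$. At the origin this gives
\begin{align*}
d\iota_yB&=\partial_y\eta\otimes\eta+\sum_{i,j}(\partial_y\phi_i)H_j\,(\eta_i\otimes\eta_j),\\
d'\iota'_yB&=\eta\otimes\partial_y\eta+\sum_{i,j}(\partial_y\phi_j)H_i\,(\eta_i\otimes\eta_j),\\
dd'B&=\sum_{a,b}dx_a\wedge\partial_b\eta\otimes dx_b\wedge\partial_a\eta=-\sum_{i,j}H_iH_j\,(\eta_i\otimes\eta_j).
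\end{align*}
So \eqref{eq:box} agrees with \eqref{eq:sharp}.
\end{proof}

\begin{corollary}\label{cor:W}
If $W\in\cW_k(M)$ and $B\in\cK_l(M)$, then
\[
\mu_W\cdot\Lambda(B)=\frac{(k+2)(l+1)}{k+l+2}\,\Lambda(WB).
\]
\end{corollary}

\begin{proof}
Call the constant $c$, and let $f\in C^\infty(M)$. By commutativity and \eqref{eq:product} with $A=W$,
\[
\glob\big(f\,(\mu_W\cdot\Lambda(B))\big)=\mu_W\cdot\mu_{fB}=\glob\big(\mu_{fB}\cdot\Lambda(W)\big)=c\,\glob\big(f\Lambda(WB)\big).
\]
Since $f$ is arbitrary, the two curvature measures agree.
\end{proof}

\subsection{The angular valuations}

\begin{theorem}\label{thm:main}
Let $n\ge2$. For $\mu\in\cV(M)$ the following are equivalent.
\begin{enumerate}
\item $\mu\cdot\cA(M)\subset\cA(M)$.
\item $\mu\cdot\Lambda(1)\in\cA(M)$.
\item $\mu$ belongs to
\[
\mathfrak a(M):=\bigoplus_{k=0}^{n-2}\RR\,t^k\ \oplus\bigoplus_{n/2\le k\le n-2}\{\mu_W:W\in\cW_k(M)\}\ \oplus\ \glob\cB(M).
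\]
\end{enumerate}
\end{theorem}

\begin{proof}
The sum is direct by Proposition \ref{prop:basic}(3), since $t^k=\mu_{g^k}$ and $g^{k+1}\neq0$ for $k<n$. Clearly (1) implies (2).

(3)$\Rightarrow$(1). By Theorem \ref{thm:t} and Corollary \ref{cor:W}, the valuations $t$ and $\mu_W$ stabilize $\Lambda(\cK(M))$. By Theorem \ref{thm:known}(3) they map $\cB(M)$ into $\cC_{\ge n}(M)\subset\cB(M)$. Hence they are angular.

Now let $\mu=\glob\Psi$ with $\Psi\in\cB(M)$. Then $\mu$ maps $\cC_{\ge1}(M)$ into $\cC_{\ge n}(M)$. Since $\cA(M)\subset C^\infty(M)\Lambda(1)+\cC_{\ge1}(M)$, it suffices to show that $\mu\cdot\Lambda(1)$ is angular. This is clear if $\Psi$ has degree $n$, so let $\Psi$ have degree $n-1$. Then $\sigma\Psi=(-1)^{n-1}\Psi$ and $\sigma\Lambda(1)=\Lambda(1)$. Thus $\mu\cdot\Lambda(1)$ lies in $\cC_{\ge n-1}(M)$ and is an eigenvector of $\sigma$ with eigenvalue $(-1)^{n-1}$. Its density is therefore even in $u$, as required.

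(2)$\Rightarrow$(3). By what we have just proved, we may subtract elements of $\mathfrak a(M)$ from $\mu$ without affecting (2). Since $\mu=\glob(\mu\cdot\Lambda(1))$ lies in $\glob\cA(M)$, we may thus assume
\[
\mu=\sum_{i=l}^{n-2}\mu_{B^{(i)}},\qquad B^{(i)}\in\cK_i(M),
\]
for some $l\le n-2$. By induction on $l$, it is enough to show that $\mu_{B^{(l)}}\in\mathfrak a(M)$.

Let $B\in\cK_i(M)$ with $i<n$. The symbol $g\Box B$ has values in $\cK_i\oplus\cK_{i+1}\oplus\cK_{i+2}$, and its $\cK_i$-component is $gB_y$. So by \eqref{eq:product} and Proposition \ref{prop:basic}(1), we have $\mu_B\cdot\Lambda(1)\in\cC_{\ge i}(M)$. Up to a summand independent of $u$, its density in degree $i$ is a positive multiple of
\begin{equation}\label{eq:key}
(gB_u)(F)=(gB)(F\oplus\RR u)-B(F),
\end{equation}
where we have used Lemma \ref{lem:double}(2). In particular this density is even in $u$.

Only $B^{(l)}$ contributes to the component of degree $l$ of $\mu\cdot\Lambda(1)$. By (2) and \eqref{eq:key}, $gB^{(l)}$ takes the same value on any two $(l+1)$-planes of $T_xM$ that share an $l$-plane. Any two $(l+1)$-planes are joined by a chain of such steps. By Lemma \ref{lem:double}(1) it follows that $gB^{(l)}=cg^{l+1}$ for some $c\in C^\infty(M)$. Thus $W:=B^{(l)}-cg^l$ lies in $\cW_l(M)$, which is zero if $l<n/2$. Subtracting $\mu_W$, we may assume $B^{(l)}=cg^l$.

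It remains to show that $c$ is constant. By Theorems \ref{thm:t} and \ref{thm:product} we have $\mu_{cg^l}=t^l\cdot\mu_c$ and
\[
\mu_{cg^l}\cdot\Lambda(1)=\mu_c\cdot\Lambda(g^l)=\Lambda(cg^l)+\tfrac14\Lambda\big(g^{l+1}(dc(y)-\nabla^2c)\big).
\]
In degree $l+1\le n-1$, the density of the right side is a positive multiple of $dc(u)$, which is odd in $u$. The only other possible contribution to $\mu\cdot\Lambda(1)$ in this degree comes from $B^{(l+1)}$, and it is even. An angular density is even, so $dc=0$.
\end{proof}

The products within the first two summands of $\mathfrak a(M)$ are given by Theorem \ref{thm:t} and Corollary \ref{cor:W}. We have $t\cdot\mu_W=0$. Also $\mu_W\cdot\mu_{W'}=0$ unless $W$ and $W'$ both have degree $n/2$, in which case the product is the smooth measure $\frac{n+4}4\mu_{WW'}$.

\begin{corollary}\label{cor:conj}
Let $n\geq 2$.
\begin{enumerate}
\item Every angular valuation on $M$ agrees with an element of $\LK(M)$ on all polyhedra of dimension less than $n/2$.
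\item For $n/2\le k\le n$, the $\mu_W$ with $W\in\cW_k(M)$ form an infinite-dimensional space of angular valuations. If $W\ne0$, then $\mu_W$ vanishes on all polyhedra of dimension less than $k$, but not on all those of dimension $k$.
\item A valuation on $M$ belongs to $\LK(M)$ if and only if it is the pullback of an angular valuation under an isometric immersion $M\to N$ with $\dim N>2n$. This is false if $\dim N=2n$ is allowed.
\end{enumerate}
\end{corollary}

\begin{proof}
Items (1) and (2) follow from Theorem \ref{thm:main}, Lemma \ref{lem:double}(4) and the proof of Proposition \ref{prop:basic}(3). In (3), the ``if'' part is (1) applied to $N$, and for the converse we take $N=M\times\RR^{n+1}$. Finally, let $W$ be the element \eqref{eq:W} of $\cW_n(\RR^{2n})$ and let $f$ be any smooth function. Then $\mu_{fW}$ is angular, and its restriction to $\RR^n$ is the measure $\kappa_nf\,dx$.
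\end{proof}

\begin{remark}
In \cite{fw} all curvature measures of degree $n-1$ are counted as angular. Under that convention Theorem \ref{thm:main} holds with $\cB(M)$ replaced by $\cC_{\ge n-1}(M)$ and $\RR\,t^{n-2}$ replaced by $\{\mu_{cg^{n-2}}:c\in C^\infty(M)\}$. Indeed, in the proof the Euler-Verdier argument becomes unnecessary, and the last step imposes no condition when $l=n-2$.
\end{remark}

The next statement strengthens \cite[Theorem 3.14]{fw}. There it is assumed that $\glob\Phi$ acts on all Riemannian curvature measures of all manifolds by one universal formula.

\begin{corollary}
Let $\Phi$ be a formal, possibly infinite, linear combination of the $C_{kp}$. Suppose that $\glob(\Phi)\cdot\Lambda(1)$ is angular on $S^r\times\RR^{r+1}$ for infinitely many $r$. Then $\Phi$ is a formal linear combination of the $\bar\Lambda_k$.
\end{corollary}

\begin{proof}
By \eqref{eq:dictionary} we may write $\Phi=\sum a_{kp}\Lambda(g^{k-2p}\sR^p)$. Fix $k$ and an admissible $r\ge\max(k,2)$. Then $k<n/2$, so by Theorem \ref{thm:main} the form $\sum_pa_{kp}g^{k-2p}\sR^p$ is a multiple of $g^k$. Evaluate it on a $k$-plane spanned by $i$ directions tangent to $S^r$ and $k-i$ directions tangent to $\RR^{r+1}$. We find that
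\[
\sum_pa_{kp}\,(k-2p)!\;i(i-1)\cdots(i-2p+1)
\]
is independent of $i\in\{0,\dots,k\}$. This is a polynomial in $i$ of degree at most $k$, so $a_{kp}=0$ for $p\geq1$.
\end{proof}

\section{Proofs of Lemmas \ref{lem:flat t} and \ref{lem:flat product}}\label{sect:lemmas}

We work in a euclidean space $V$ of dimension $n$, so that $\sR=0$. Both formulas are $C^\infty$-linear in $A$. We may therefore assume that $A$ is translation-invariant with values in $\cK_k$. It suffices to compare the two sides on a polytope $P$. We abbreviate $N_F:=\Nor(P,F)$. By the \emph{coefficient} of a measure on a face $F$ we mean its Radon-Nikodym derivative with respect to $\cH^{\dim F}|_F$. Thus $\langle A\rangle(P,\cdot)$ is carried by the $k$-faces, with coefficients $\int_{N_F}\check A(\xi)(F)\,d\xi$.

\subsection{Slicing}
For $Z=(\zeta_1,\dots,\zeta_l)\in V^l$ and $s\in\RR^l$, put $E_{Z,s}:=\{x:\langle\zeta_i,x\rangle=s_i\text{ for all }i\}$.

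\begin{lemma}\label{lem:slice}
For almost every $Z$, the measure $\int_{\RR^l}\langle A\rangle(P\cap E_{Z,s},\cdot)\,ds$ is carried by the $(k+l)$-faces $F$ of $P$, with coefficients
\begin{equation}\label{eq:slice}
\int_{N_F}\int_{\RR^l}\Big(\hat\zeta_1\cdots\hat\zeta_l\,\check A\big(\xi-{\textstyle\sum_i} r_i\zeta_i\big)\Big)(F)\,dr\,d\xi .
\end{equation}
\end{lemma}

\begin{proof}
For generic $(Z,s)$, the $k$-faces of $P\cap E_{Z,s}$ are the sets $F\cap E_{Z,s}$ with $\dim F=k+l$. Their normal cones are $N_F+\operatorname{span}Z$. Let $J$ be as in Lemma \ref{lem:double}(2). The parametrization $(\xi,r)\mapsto\xi-\sum r_i\zeta_i$ of the normal cone has Jacobian $J$. By the coarea formula, $\int\cH^k|_{F\cap E_{Z,s}}\,ds=J\,\cH^{k+l}|_F$. The resulting factor $J^2$ is absorbed by Lemma \ref{lem:double}(2).
\end{proof}

The proof also bounds the integral of the absolute value of the integrand in \eqref{eq:slice} by a constant times $|\zeta_1|\cdots|\zeta_l|$. This justifies our uses of Fubini's theorem. From now on $\zeta,\zeta_1,\zeta_2,\dots$ are independent random vectors with density $\gamma$.

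\subsection{Proof of Lemma \ref{lem:flat t}}\label{sect:proof t}
Let $A$ be homogeneous of degree $j$ in $y$, so that $w=j+k$. The Crofton formula reads
\[
t(P)=2\,\EE\int\chi(P\cap E_{\zeta,s})\,ds ,
\]
where the constant is checked on a unit segment, on which both sides equal $2/\pi$. By Theorem \ref{thm:known}(2), Lemma \ref{lem:slice} and the symmetry $(\zeta,r)\mapsto(-\zeta,-r)$, the coefficient of $t\cdot\langle A\rangle$ on a $(k+1)$-face $F$ is
\[
4\int_0^\infty\int_{N_F}\EE\big[\hat\zeta\,\check A(\xi-\rho\zeta)\big](F)\,d\xi\,d\rho .
\]
By \eqref{eq:square},
\[
\EE\big[\hat\zeta\,\check A(\xi-\rho\zeta)\big]=A(-\partial_\xi)\Big[\Big(\frac g{2\pi q}+\frac{\rho^2}{q^2}\hat\xi\Big)\gamma_q(\xi)\Big].
\]
We evaluate this on $F$ at a point $\xi\perp F$. There the coordinates of $\xi$ along $F$ vanish, so $\hat\xi$ contributes only when it is differentiated twice. By the Leibniz rule the result is
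\[
\frac1{2\pi q}\big((gA)(-\partial_\xi)\gamma_q\big)(F)+\frac{\rho^2}{q^2}\big((\sH A)(-\partial_\xi)\gamma_q\big)(F).
\]
If $C$ is homogeneous of degree $i$ in $y$, scaling gives $\int_{N_F}C(-\partial_\xi)\gamma_q\,d\xi=q^{-(k+1+i)/2}\int_{N_F}\check C\,d\xi$. We apply this with $i=j$ and $i=j-2$, and integrate over $\rho$:
\[
t\cdot\langle A\rangle=\frac2\pi I(-1,w)\,\langle gA\rangle+4I(1,w-2)\,\langle\sH A\rangle .
\]
The last term is present only if $j\ge2$. By \eqref{eq:I},
\[
\frac2\pi I(-1,w)=\frac{\kappa_{w+1}}{\kappa_w},\qquad I(1,w-2)=\frac{\kappa_{w-1}}{w(w+1)\kappa_w}.
\]
Since $gA$ and $\sH A$ have weights $w+1$ and $w-1$, this is \eqref{eq:t}.\qed

\subsection{Proof of Lemma \ref{lem:flat product}}\label{sect:proof product}
Now $A\in\cK_k(V)$, so that $\check A=A\gamma$.

\subsubsection{The case $l\ge1$}
Let $B\in\cK_l(V)$, so that $\Box B=B_y$. Let $\partial_B$ be the constant coefficient differential operator on $V^l$ corresponding to the polynomial $B(Z):=\langle B,\hat\zeta_1\cdots\hat\zeta_l\rangle$. Put
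\[
\varphi(Z):=\frac{\partial_B\big(\gamma(\zeta_1)\cdots\gamma(\zeta_l)\big)}{\gamma(\zeta_1)\cdots\gamma(\zeta_l)},\qquad
\nu(P):=\EE\Big[\varphi(Z)\int_{\RR^l}\chi(P\cap E_{Z,s})\,ds\Big].
\]
Then $\nu$ is given by a smooth translation-invariant measure on the flats of codimension $l$. We first compute its action, and then show that it is a multiple of $\mu_B$.

We claim that there is $c>0$, depending only on $l$, such that
\begin{equation}\label{eq:conditional}
\EE\big[\varphi(Z)\,\hat\zeta_1\cdots\hat\zeta_l\ \big|\ \zeta_1\big]=c\,p(\zeta_1),\qquad p(\zeta):=\hat\zeta\,(4\pi^2B_\zeta-2\pi\tr B).
\end{equation}
Indeed, $B(Z)=B_{\zeta_1}(\zeta_2,\dots,\zeta_l)$, and hence $\partial_B=\sum_{a,b}\partial_{\zeta_{1a}}\partial_{\zeta_{1b}}\partial_{B_{ab}}$. After integration by parts in $\zeta_2,\dots,\zeta_l$, the claim reduces to the identity
\[
\partial_C(\hat\zeta_2\cdots\hat\zeta_l)=c\,C,\qquad C\in\cK_{l-1}.
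\]
To prove this we may take $C=\hat\theta_1\cdots\hat\theta_{l-1}$. The left side is constant by degree, and it is unchanged if the $\zeta_i$ are projected to the span of $\theta_1,\dots,\theta_{l-1}$. Then $\hat\zeta_2\cdots\hat\zeta_l=Q\,C$, where the polynomial $Q$ is the square of the determinant. So the identity holds with $c=Q(\partial)Q>0$.

The law of $Z$, the function $\varphi$ and the product $\hat\zeta_1\cdots\hat\zeta_l$ are invariant under the action of $O(l)$ on $V^l=V\otimes\RR^l$. When we multiply \eqref{eq:slice} by $\varphi(Z)$ and take the expectation, we may therefore replace $\sum r_i\zeta_i$ by $|r|\zeta_1$. Put $m:=k+l$ and $c':=c\,l\,\omega_l$. By \eqref{eq:conditional} and \eqref{eq:cone}, the coefficient of $\nu\cdot\langle A\rangle$ on an $m$-face $F$ is
\begin{equation}\label{eq:coef}
c'\int_0^\infty\rho^{l-1}q^{-m/2}\int_{N_F}\Big(A\ \EE\,p\Big(\frac{\rho\xi+\zeta}{\sqrt q}\Big)\Big)(F)\,\gamma(\xi)\,d\xi\,d\rho .
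\end{equation}
The fourth moments of $\zeta$, together with Lemma \ref{lem:double}(3), give
\[
4\pi^2\,\EE[\hat\zeta B_\zeta]=g\tr B+l(l+1)B .
\]
For $\xi\perp F$, the restriction of $(\rho\xi+\zeta)\otimes(\rho\xi+\zeta)$ to $F$ is that of $\hat\zeta$. Hence, after restriction to $F$,
\begin{align*}
\EE\,p\Big(\frac{\rho\xi+\zeta}{\sqrt q}\Big)
&=q^{-2}\big(2\pi\rho^2gB_\xi+g\tr B+l(l+1)B\big)-q^{-1}g\tr B\\
&=q^{-2}\Big(l(l+1)B+\frac{\rho^2}{2\pi}\,g\,(4\pi^2B_\xi-2\pi\tr B)\Big).
\end{align*}
We substitute this into \eqref{eq:coef}. The two integrals over $\rho$ are $I(l-2,k+2)=\frac{k+2}lI(l,k)$ and $I(l,k)$. Therefore
\begin{equation}\label{eq:nu}
\nu\cdot\langle A\rangle=c'I(l,k)\Big\langle(k+2)(l+1)AB+\frac1{2\pi}\,gAB_y\Big\rangle .
\end{equation}
By \eqref{eq:I},
\[
\kappa_kI(l,k)=\frac{\kappa_m}{(m+2)\kappa_l},\qquad\text{and}\qquad\frac{\kappa_m}{2\pi(m+2)}=\frac{\kappa_{m+2}}4 .
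\]
So $\nu\cdot\Lambda(A)$ is $c'/\kappa_l$ times the right side of \eqref{eq:product}.

It remains to show that $\nu=(c'/\kappa_l)\mu_B$. Both sides are continuous, even, translation-invariant and homogeneous of degree $l$. By Klain's theorem \cite{klain}, such a valuation is determined by its values on $l$-dimensional polytopes. Let $P$ be one, parallel to $F=\operatorname{span}(\theta_1,\dots,\theta_l)$. Globalize \eqref{eq:nu} with $A=1$, noting that $I(l,0)=1/(l+2)$ and that the normal cone of the face $P$ is $F^\perp$. We obtain
\[
\nu(P)=\frac{c'}{l+2}\Big(2(l+1)B(F)-\sum_{a\le l}(gB_{aa})(F)\Big)\vol_l(P)=c'B(F)\vol_l(P),
\]
because $(gB_{aa})(F)=B(F)$ for $a\le l$. Since $\mu_B(P)=\kappa_lB(F)\vol_l(P)$, this case is proved.

\subsubsection{The case $l=0$}
Let $B=f$ be the linear function $\langle v,\cdot\rangle$, so that $\Box f=f(y)$. The gradient of the support function $h_P$ equals the vertex $x$ on the interior of the normal cone at $x$. Hence
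\[
\mu_f(P)=\EE\,\partial_vh_P(\zeta)=2\pi\,\EE[f(\zeta)h_P(\zeta)].
\]
With $H_{\zeta,s}:=\{x:\langle\zeta,x\rangle\ge s\}$ this becomes
\[
\mu_f(P)=2\pi\,\EE\Big[f(\zeta)\int_\RR\big(\chi(P\cap H_{\zeta,s})-1_{s<0}\,\chi(P)\big)\,ds\Big].
\]
For $P$ in a fixed ball the integrand vanishes when $|s|/|\zeta|$ is large. We may therefore insert a smooth cutoff, after which the subtracted term is a constant multiple of $\chi$. By Theorem \ref{thm:known}(2), the action of $\mu_f$ on $\langle A\rangle$ is given by the same expression with $\chi$ replaced by $\langle A\rangle$.

Generically, the $k$-faces of $P\cap H_{\zeta,s}$ are of two kinds. The first are the sets $G\cap H_{\zeta,s}$, where $G$ is a $k$-face of $P$; their normal cones are $N_G$. Together with the subtracted term, they contribute $\langle A\rangle(P,\cdot)$ multiplied by the function
\[
x\mapsto2\pi\,\EE\Big[f(\zeta)\int\big(1_{s\le\langle\zeta,x\rangle}-1_{s<0}\big)\,ds\Big]=2\pi\,\EE\big[f(\zeta)\langle\zeta,x\rangle\big]=f(x).
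\]
The second are the sets $F\cap E_{\zeta,s}$ with $\dim F=k+1$, whose normal cones are $N_F-\RR_{\ge0}\zeta$. As in Lemma \ref{lem:slice}, they contribute on $F$ the coefficient
\[
\int_0^\infty\int_{N_F}\EE\big[2\pi f(\zeta)\,(\hat\zeta A)(F)\,\gamma(\xi-\rho\zeta)\big]\,d\xi\,d\rho
=I(0,k)\int_{N_F}f(\xi)\,(gA)(F)\,\gamma(\xi)\,d\xi ,
\]
where we have used \eqref{eq:cone}. Now $I(0,k)=1/(k+2)$, and the symbol $f(y)$ has transform $2\pi f(\xi)\gamma(\xi)$. Thus
\[
\mu_f\cdot\langle A\rangle=\langle fA\rangle+\frac1{2\pi(k+2)}\langle gA\,f(y)\rangle .
\]
Multiplication by $\kappa_k$ gives \eqref{eq:product}.\qed

\section{Applications to Einstein manifolds and complex space forms}\label{sect:app}

\subsection{Einstein manifolds}
Let $n\ge4$. The curvature tensor decomposes as $\sR=W+gE$, where $W$ is the Weyl tensor and $E\in\cK_1(M)$ is a multiple of the Schouten tensor. Since $\tr W=0$, Lemma \ref{lem:double}(4) shows that $g^{n-4}W\in\cW_{n-2}(M)$. So every Riemannian manifold that is not locally conformally flat carries a \emph{canonical} angular valuation outside $\LK(M)$. On Einstein manifolds it is the globalization of a Riemannian curvature measure.

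\begin{proposition}
Let $n\ge4$ and $\mu:=\glob\Lambda(g^{n-4}\sR)$. Then $\mu$ is angular if and only if $M$ is Einstein, and in that case $\mu\cdot\cR(M)\subset\cR(M)$. It belongs to $\LK(M)$ if and only if $M$ has constant curvature.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:main}, $\mu$ is angular if and only if $g^{n-3}\sR=g^{n-2}E$ equals $cg^{n-1}$ for a constant $c$. By Lemma \ref{lem:double}(4) this means $E=cg$, which is the Einstein condition. In that case
\[
\mu=c\,t^{n-2}+\mu_{g^{n-4}W},\qquad W=\sR-cg^2 .
\]
By Theorem \ref{thm:t} and Corollary \ref{cor:W}, both summands stabilize the image under $\Lambda$ of the polynomials in $g$ and $\sR$. Finally, $\mu\in\LK(M)$ if and only if, in addition, $W=0$.
\end{proof}

\subsection{Complex space forms}
Let $M$ be the complex space form of complex dimension $m$ and holomorphic sectional curvature $4\lambda$, with its group of holomorphic isometries. The invariant valuations that stabilize the invariant angular curvature measures were characterized in \cite{dual} by a differential condition in the generators $t,s$ of the algebra of invariant valuations.

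\begin{proposition}
An invariant valuation on $M$ that stabilizes the invariant angular curvature measures stabilizes all of $\cA(M)$. These valuations are spanned by $\LK(M)$ together with one valuation $\mu_{W_k}$, $W_k\in\cW_k(M)$, for each even $k$ with $m\le k\le2m-2$. Their algebra has dimension $2m+1+\lfloor m/2\rfloor$.
\end{proposition}

\begin{proof}
The first statement follows from Theorem \ref{thm:main}, since $\Lambda(1)$ is invariant. The decomposition of $\mathfrak a(M)$ is canonical, so we may pass to invariants in each summand. The invariant part of $\glob\cB(M)$ is spanned by $t^{2m-1}$ and $t^{2m}$.

For $k\ge m$, the invariant angular curvature measures of degree $k$ form a space of dimension $d_k=1+\lfloor m-k/2\rfloor$ (see \cite[\S5.1.2]{fw}). By Proposition \ref{prop:basic}(3), this is also the dimension of $\cK_k(\mathbb C^m)^{U(m)}$. By Lemma \ref{lem:double}(4), the $U(m)$-equivariant map $g:\cK_k\to\cK_{k+1}$ is onto. Hence $\dim\cW_k(\mathbb C^m)^{U(m)}=d_k-d_{k+1}$, which is $1$ for even $k$ and $0$ for odd $k$.
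\end{proof}

For instance, the example given in \cite{dual} on $\mathbb C^4$ is
\[
t^4-6st^2+6s^2=-\tfrac15\,t^4+\tfrac65\,(t^4-5st^2+5s^2).
\]
The relation of degree $5$ in the algebra of invariant valuations of $\mathbb C^4$ is $t\,(t^4-5st^2+5s^2)=0$. So this is the decomposition of Theorem \ref{thm:main}, with second summand a multiple of $\mu_{W_4}$.

\end{document}
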